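\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newtheorem{subclaim}{Claim}[claim]
\newtheorem{problem}{Problem}
\newcommand{\cl}{{\rm cl}}

\begin{document}

\title{\bf\Large Sharp degree conditions at end-vertices of induced subgraphs for hamiltonicity of claw-free and claw-heavy graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph on $n$ vertices is \emph{claw-o-heavy} if each of its induced claws has two end-vertices with degree sum at least $n$. All claw-free graphs have this property. We prove that every non-hamiltonian 2-connected claw-o-heavy graph has an induced net whose three end-vertices have degree sum at most $n-3$, each of them being also an end-vertex of an induced path $P_6$ and of an induced wounded $W$. The bound improves to $n-4$ unless the graph is a spanning subgraph of three cliques joined by two triangles. It follows that the degree bound $n/3+1$ in a characterization by \v{C}ada, Li, Ning and Zhang can be lowered to the optimal value $(n-2)/3$, which solves their problem. It also follows that the theorem of Chiba and Fujisawa, formerly Broersma's conjecture, holds with a degree sum condition in place of a condition on each end-vertex, and for claw-o-heavy graphs. We determine all connected graphs that can replace the net in this degree sum version.

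\medskip
\noindent {\bf Keywords:} induced subgraph; end-vertex; degree sum; claw-free graph; claw-o-heavy graph; hamiltonian graph
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple, and undefined terms are those of Bondy and Murty \cite{BM}.

The degree of a vertex $v$ in a graph $G$ is written $d_G(v)$, or just $d(v)$. An \emph{end-vertex} of a graph $H$ is a vertex of degree 1 in $H$. A graph is \emph{$H$-free} if none of its induced subgraphs is isomorphic to $H$, and the \emph{claw} is $K_{1,3}$. We write $P_i$ and $C_i$ for the path and the cycle on $i$ vertices. Attach three disjoint paths, of lengths $i,j,k$, to the three vertices of a triangle. For $(i,j,k)=(1,0,0)$, $(2,0,0)$, $(1,1,0)$, $(1,1,1)$ and $(2,1,0)$ the resulting graph is called $Z_1$, $Z_2$, the \emph{bull} $B$, the \emph{net} $N$ and the \emph{wounded} $W$, respectively.

There are two classical ways to force a Hamilton cycle in a 2-connected claw-free graph. The first is a degree condition. Matthews and Sumner \cite{MS} showed that minimum degree $(n-2)/3$ is enough for a graph on $n$ vertices, and this was later strengthened as follows.

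\begin{theorem}[Zhang \cite{Zh}]\label{ThZh}
A 2-connected claw-free graph on $n$ vertices is hamiltonian if every three pairwise nonadjacent vertices have degree sum at least $n-2$.
\end{theorem}

The second is to forbid one more induced subgraph.

\begin{theorem}[Bedrossian \cite{Be}]\label{ThBe}
Let $H$ be a connected graph on at least 3 vertices. All 2-connected claw-free $H$-free graphs are hamiltonian if and only if $H$ is one of $P_3,P_4,P_5,P_6,C_3,Z_1,Z_2,B,N,W$.
\end{theorem}

The two can be combined by allowing copies of $H$ whose end-vertices have large degree. As in \cite{CLNZ}, a graph $G$ on $n$ vertices is said to satisfy $\varPhi(H,k)$ if $d_G(v)\geq (n+k)/3$ whenever $v$ is an end-vertex of an induced copy of $H$. Broersma \cite{Br} conjectured in 1993 that 2-connected claw-free graphs satisfying $\varPhi(N,-2)$ are hamiltonian, and Fujisawa and Yamashita \cite{FY} proved this with $Z_1$ in place of $N$. \v{C}ada, Li, Ning and Zhang treated all $H$, at the cost of a larger constant.

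\begin{theorem}[\v{C}ada et al. \cite{CLNZ}]\label{ThCLNZ}
Let $H$ be a connected graph on at least 3 vertices. All 2-connected claw-free graphs satisfying $\varPhi(H,3)$ are hamiltonian if and only if $H$ is one of $P_3,P_4,P_5,P_6,Z_1,B,N,W$.
\end{theorem}

They asked whether $3$ can be replaced by $-2$, and reduced the question to three graphs.

\begin{problem}[\v{C}ada et al. \cite{CLNZ}]\label{Pr}
For $H\in\{P_6,N,W\}$, does $\varPhi(H,-2)$ force a 2-connected claw-free graph to be hamiltonian?
\end{problem}

The case $H=N$ is Broersma's conjecture, which has since been proved.

\begin{theorem}[Chiba and Fujisawa \cite{CF}]\label{ThCF}
Every 2-connected claw-free graph satisfying $\varPhi(N,-2)$ is hamiltonian.
\end{theorem}

Their proof treats graphs on at most 32 vertices by a separate case analysis \cite{CFs}. To our knowledge, the cases $H=P_6$ and $H=W$ have remained open.

In this paper we derive all three cases from one statement, which also strengthens Theorem \ref{ThCF} and holds in a larger class of graphs. A graph $G$ on $n$ vertices is \emph{claw-o-heavy} if every induced claw of $G$ has two end-vertices whose degrees in $G$ add up to at least $n$. This class, introduced by \v{C}ada \cite{Ca}, contains the claw-free graphs and the graphs satisfying Ore's condition. Subgraph conditions for it involving degrees of about $n/2$ are studied in \cite{LNZ,LRWZ,NZL,SBZL}.

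For $n_1,n_2,n_3\geq 3$, take disjoint cliques $V_1,V_2,V_3$ with $|V_i|=n_i$, choose distinct vertices $a_i,b_i\in V_i$, and add the triangles $a_1a_2a_3$ and $b_1b_2b_3$. We call this well-known graph $\varGamma(n_1,n_2,n_3)$. It is 2-connected, claw-free and non-hamiltonian.

\begin{theorem}\label{ThMain}
Let $G$ be a non-hamiltonian 2-connected claw-o-heavy graph on $n$ vertices. Then $G$ has an induced net with end-vertices $z_1,z_2,z_3$ such that
\begin{itemize}
\item[(1)] each $z_i$ is an end-vertex of an induced $P_6$ and of an induced $W$ in $G$;
\item[(2)] $d(z_1)+d(z_2)+d(z_3)\leq n-3$; and
\item[(3)] if equality holds in (2), then $G$ is a spanning subgraph of the graph $\varGamma(d(z_1)+1,d(z_2)+1,d(z_3)+1)$.
\end{itemize}
\end{theorem}

Thus a 2-connected claw-o-heavy graph is hamiltonian as soon as the bound $(n-2)/3$ holds at those vertices that are simultaneously end-vertices of an induced $P_6$, an induced $N$ and an induced $W$. This answers Problem \ref{Pr} affirmatively and gives the optimal form of Theorem \ref{ThCLNZ}.

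\begin{theorem}\label{ThMin}
For a connected graph $H$ on at least 3 vertices, the following are equivalent:
\begin{itemize}
\item[(1)] every 2-connected claw-o-heavy graph satisfying $\varPhi(H,-2)$ is hamiltonian;
\item[(2)] every 2-connected claw-free graph satisfying $\varPhi(H,-2)$ is hamiltonian;
\item[(3)] $H$ is one of $P_3,P_4,P_5,P_6,Z_1,B,N,W$.
\end{itemize}
Moreover, for these $H$, every non-hamiltonian 2-connected claw-o-heavy graph on $n$ vertices satisfying $\varPhi(H,-3)$ is a spanning subgraph of $\varGamma(n/3,n/3,n/3)$.
\end{theorem}

\begin{proof}
Clearly (1) implies (2), and (2) implies (3) by Theorem \ref{ThCLNZ}. Let $H$ be as in (3), and let $G$ be non-hamiltonian, 2-connected and claw-o-heavy. Each $z_i$ in Theorem \ref{ThMain} is an end-vertex of an induced $H$, and some $z_i$ has degree at most $(n-3)/3$. So $G$ does not satisfy $\varPhi(H,-2)$. If $G$ satisfies $\varPhi(H,-3)$, then all three $z_i$ have degree exactly $n/3-1$, and Theorem \ref{ThMain} (3) applies.
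\end{proof}

We say that a graph $G$ on $n$ vertices satisfies $\varPsi(H)$ if the end-vertices of every induced copy of $H$ have degree sum at least $k(n-2)/3$ in $G$, where $k$ is the number of end-vertices of $H$. So $\varPsi(H)$ asks only that the bound in $\varPhi(H,-2)$ hold on average in each copy.

\begin{theorem}\label{ThSum}
Let $H$ be a connected graph on at least 3 vertices. All 2-connected claw-o-heavy graphs satisfying $\varPsi(H)$ are hamiltonian if and only if $H$ is one of $P_4,Z_1,B,N$. The same is true for claw-free graphs.
\end{theorem}

\begin{proof}
Consider the net in Theorem \ref{ThMain}, labelled so that $d(z_1)\leq d(z_2)\leq d(z_3)$. It contains an induced $Z_1$ with end-vertex $z_1$, and an induced $P_4$ and an induced $B$ with end-vertices $z_1,z_2$. These three subgraphs and the net itself violate the respective conditions. This proves the `if' part.

Since $\varPhi(H,-2)$ implies $\varPsi(H)$, by Theorem \ref{ThMin} it remains to exclude $P_3$, $P_5$, $P_6$ and $W$. For $s\geq 3$, delete the three edges $a_ib_i$ from $\varGamma(s,s,s)$. The resulting graph has $n=3s$ vertices and is 2-connected, claw-free and non-hamiltonian. The vertices $a_i,b_i$ have degree $s$ and all others have degree $s-1$. An induced path joining two nonadjacent vertices of degree $s-1$ has 4 or 7 vertices. The two end-vertices of an induced $P_3$, $P_5$, $P_6$ or $W$ are joined by an induced path on 3, 5 or 6 vertices, so their degree sum is at least $2s-1>2(n-2)/3$.
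\end{proof}

The case $H=N$ of Theorem \ref{ThSum} says that a 2-connected claw-o-heavy graph is hamiltonian if the end-vertices of every induced net have degree sum at least $n-2$. This contains both Theorem \ref{ThZh} and Theorem \ref{ThCF}.

The bounds are sharp for every $n\geq 9$. If $n_1+n_2+n_3=n$, then any three pairwise nonadjacent vertices of $\varGamma(n_1,n_2,n_3)$ have degree sum at least $n-3$. If the $n_i$ are as equal as possible, then the minimum degree is $\lceil (n-2)/3\rceil-1$. We do not determine the best degree sum bounds for the four graphs $P_3,P_5,P_6,W$.

The proof of Theorem \ref{ThMain} passes to a line graph by means of a closure. The proofs in \cite{CLNZ,CF} then start from an arbitrary subgraph supplied by a theorem of Brousek \cite{Bro}, which corresponds to a theta subgraph of the root graph. We use a similar subgraph, but construct it from a cycle that dominates as many edges as possible, and we work at the branch vertex with fewer pendant edges. Turning a subdivided claw of the root graph into a net of $G$, and estimating its degrees by counting edges of the root graph, are ideas taken from \cite{CF}.

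\section{Some preliminaries}

The \emph{completion} of a graph at a vertex $x$ is obtained by joining all pairs of nonadjacent neighbors of $x$. The following theorem extends the closure of Ryj\'a\v{c}ek \cite{Ry} for claw-free graphs.

\begin{theorem}[\v{C}ada \cite{Ca}]\label{ThCa}
For every claw-o-heavy graph $G$ there is a graph $\cl(G)$, obtained from $G$ by a possibly empty sequence of completions, such that
\begin{itemize}
\item[(1)] $\cl(G)$ is the line graph of a triangle-free graph; and
\item[(2)] $\cl(G)$ is hamiltonian if and only if $G$ is.
\end{itemize}
\end{theorem}

A subgraph \emph{dominates} an edge if it contains at least one end of that edge.

\begin{theorem}[Harary and Nash-Williams \cite{HN}]\label{ThHN}
The line graph of a graph with at least 3 edges is hamiltonian if and only if the graph has a closed trail, possibly a single vertex, that dominates all its edges.
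\end{theorem}

From now on, $G$ is a non-hamiltonian 2-connected claw-o-heavy graph on $n$ vertices, and $F$ is a triangle-free graph without isolated vertices whose line graph is $\cl(G)$. We identify $V(G)$ with $E(F)$. Vertices of $F$ are denoted by Greek letters, and $d(\cdot)$ always means the degree in $G$.

Following \cite{CLNZ}, we call two vertices of $G$ \emph{associated} if they have a common end as edges of $F$, and \emph{dissociated} otherwise. Adjacent vertices of $G$ are associated, so a vertex $v=\xi\eta$ of $G$ satisfies $d(v)\leq d_F(\xi)+d_F(\eta)-2$. An edge joining $\xi$ to a vertex of degree 1 in $F$ is a \emph{pendant edge at} $\xi$. Let $I(\xi)$ be the set of these edges, and let $\ell(\xi)=|I(\xi)|$.

Since $\cl(G)$ is 2-connected, $F$ is connected and every non-pendant edge of $F$ lies on a cycle. By Theorems \ref{ThCa} and \ref{ThHN}, no closed trail dominates all edges of $F$.

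The next three lemmas are known in one form or another (see \cite{CLNZ,NZL} for the first, \cite{Ca,LNZ} for the second, and \cite{SBZL} for the third). We include the short proofs.

\begin{lemma}\label{LePath}
If two vertices $u,v$ of $G$ have a common end $\xi$ in $F$, then $G$ has an induced $(u,v)$-path all of whose internal vertices belong to $I(\xi)$.
\end{lemma}

\begin{proof}
Let $G=G_1,\ldots,G_t=\cl(G)$, where $G_{i+1}$ is the completion of $G_i$ at $x_i$. The neighborhood of $x_i$ is a clique in $G_{i+1}$, and later completions preserve this property. As $F$ is triangle-free, a non-pendant edge of $F$ has two nonadjacent neighbors in $\cl(G)$. Hence every $x_i$ is a pendant edge.

We show by induction on $i$ that if $uv\in E(G_i)$, then $G$ has a $(u,v)$-walk with all internal vertices in $I(\xi)$. This is trivial for $i=1$. If $uv\in E(G_{i+1})\setminus E(G_i)$, then $ux_i,x_iv\in E(G_i)$. The three pairwise associated edges $u,v,x_i$ of $F$ have a common end, which must be $\xi$. So $x_i\in I(\xi)$, and we concatenate the walks for $ux_i$ and $x_iv$. Finally, a shortest walk of this kind is an induced path.
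\end{proof}

We write $\varPi[uv]$ for a path given by Lemma \ref{LePath}.

\begin{lemma}\label{LePair}
If $u$ and $v$ are dissociated, then $d(u)+d(v)\leq n-1$.
\end{lemma}

\begin{proof}
Since $F$ is triangle-free, at most two edges of $F$ meet both $u$ and $v$, and two such edges form a 4-cycle with $u$ and $v$. If $d(u)+d(v)\geq n$, then there are two such edges and each edge of $F$ meets $u$ or $v$. The 4-cycle then dominates all edges of $F$, a contradiction.
\end{proof}

\begin{lemma}\label{LeNet}
Let $w_1,w_2,w_3$ be three end-vertices of a connected claw-free graph. Then the graph has an induced subgraph consisting of a triangle $t_1t_2t_3$ and three disjoint paths $L_1,L_2,L_3$, where $L_i$ joins $t_i$ to $w_i$ and has length at least 1.
\end{lemma}

\begin{proof}
Let $P$ be a shortest $(w_1,w_2)$-path. The neighbor of $w_3$ is not on $P$, since it would be the center of an induced claw. Let $L_3$ be a shortest path from $w_3$ to a vertex $t_3$ that has a neighbor on $P$. Then $t_3\neq w_3$, the path $L_3$ avoids $P$, and no other vertex of $L_3$ has a neighbor on $P$. The neighbors of $t_3$ on $P$ are internal vertices of $P$. They are pairwise adjacent, as otherwise $t_3$ is the center of an induced claw. There is more than one of them, as a single one would be the center of an induced claw. So they are two consecutive vertices $t_1,t_2$ of $P$.
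\end{proof}

\section{Proof of Theorem \ref{ThMain}}

A \emph{frame} in $F$ consists of
\begin{itemize}
\item two vertices $\alpha,\beta$ with $\ell(\alpha)\leq\ell(\beta)$;
\item three internally disjoint $(\alpha,\beta)$-paths $Q_1,Q_2,Q_3$ of length at least 2, where the neighbor of $\alpha$ on $Q_i$ is denoted by $\rho_i$; and
\item three distinct vertices $\sigma_1,\sigma_2,\sigma_3$ different from $\beta$, where $\sigma_i$ is either the successor of $\rho_i$ on $Q_i$ or a neighbor of $\rho_i$ outside $Q_1\cup Q_2\cup Q_3$.
\end{itemize}
Given a frame, let $a_i=\alpha\rho_i$ and $e_i=\rho_i\sigma_i$, let $b_i$ be the edge of $Q_i$ at $\beta$, and let $X=\{\rho_i,\sigma_i:1\leq i\leq 3\}$. An edge of $F$ is \emph{missed} if it has no end in $X\cup\{\alpha\}$ and does not belong to $I(\beta)$. Let $m$ be the number of missed edges, and let $h$ be the number of edges of $F[X]$ other than $e_1,e_2,e_3$.

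The frame is \emph{strict} if $m>h$, or if $m=h$ and at least one of $\ell(\beta)>0$ and $d_F(\alpha)>3$ holds. It is \emph{splitting} if $d_F(\alpha)=d_F(\beta)=3$ and the interiors of $Q_1,Q_2,Q_3$ lie in three different components of $F-\{\alpha,\beta\}$.

\subsection*{Finding a frame}

\begin{claim}\label{ClFrame}
$F$ has a strict frame or a splitting frame.
\end{claim}

\begin{proof}
We assume throughout that no frame is strict.

The graph $F$ is not a star, so deleting its vertices of degree 1 leaves a connected graph all of whose blocks are 2-connected. These are the 2-connected blocks of $F$, and every edge of $F$ has an end in one of them. Suppose that each 2-connected block has a cycle dominating all edges of $F$ with an end in that block. Such a cycle contains every vertex of the block that is incident with an edge outside the block. Hence the union of these cycles, one for each block, is a closed trail dominating all edges of $F$, a contradiction.

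So let $F_0$ be a 2-connected block with no such cycle, and let $C$ be a cycle of $F_0$ that dominates as many edges of $F$ as possible. Some edge with an end in $F_0$ is not dominated by $C$. Let $K$ be the component of $F-V(C)$ containing this edge. A vertex of $C$ is \emph{exposed} if it has a neighbor outside $C$, and is an \emph{attachment} if it has a neighbor in $K$. There are at least two attachments, since $F_0$ is 2-connected. A \emph{link} is a path that joins two vertices of $C$ and has no edge or internal vertex in $C$. If one end of a link is not an attachment, then the link avoids $K$. We have:
\begin{itemize}
\item[$(*)$] Every cycle that meets $K$ omits a vertex of $C$, and if it omits only one, then that vertex is exposed.
\end{itemize}
Indeed, a cycle violating $(*)$ lies in $F_0$, and it dominates an edge of $K$ as well as every edge dominated by $C$. By $(*)$, no two attachments are consecutive on $C$, and a vertex whose two neighbors along $C$ are attachments is exposed.

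Choose an attachment $\alpha$ with $\ell(\alpha)$ minimum, and another attachment $\beta$ as close to $\alpha$ along $C$ as possible. Then $C$ is the union of two paths
$$Q_2=\alpha\xi_1\cdots\xi_p\beta \quad\mbox{and}\quad Q_3=\alpha\eta_1\cdots\eta_q\beta,\qquad 1\leq p\leq q.$$
None of $\xi_1,\xi_p,\eta_1,\eta_q$ is an attachment. Let $Q_1$ be an $(\alpha,\beta)$-path of length at least 2 with all internal vertices in $K$. Let $\sigma_1$ be the successor of $\rho_1$ on $Q_1$ if $Q_1$ has length at least 3, and any neighbor of $\rho_1$ in $K$ otherwise.

To get a frame it remains to choose $\sigma_2$ and $\sigma_3$. Each of them will be either a vertex of $C$ that is not an attachment, or a neighbor outside $C$ of $\rho_2=\xi_1$ or $\rho_3=\eta_1$, and in the latter case it is not in $K$. So $\rho_1$ and $\sigma_1$ will have no neighbor in $\{\xi_1,\sigma_2,\eta_1,\sigma_3\}$, and $h$ will be the number of edges between $\{\xi_1,\sigma_2\}$ and $\{\eta_1,\sigma_3\}$.

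\begin{subclaim}\label{ClCross}
No link joins $\xi_p$ to $\eta_1$, and no link joins $\xi_1$ to $\eta_q$.
\end{subclaim}

\begin{proof}
If a link $J$ joins $\xi_p$ to $\eta_1$, then the cycle $\alpha\xi_1\cdots\xi_pJ\eta_1\cdots\eta_q\beta Q_1\alpha$ contradicts $(*)$. The other case is the same with $Q_2$ and $Q_3$ interchanged.
\end{proof}

\begin{subclaim}\label{ClParallel}
If $p=2$, then no link joins $\xi_2$ to $\eta_2$.
\end{subclaim}

\begin{proof}
Suppose that $J$ is such a link. The cycle $\alpha\xi_1\xi_2J\eta_2\cdots\eta_q\beta Q_1\alpha$ omits only the vertex $\eta_1$ of $C$, so $\eta_1$ is exposed. Let $\sigma_2=\xi_2$, and let $\sigma_3$ be a neighbor of $\eta_1$ outside $C$. By Claim \ref{ClCross}, $\xi_2$ is adjacent to neither $\eta_1$ nor $\sigma_3$. Also $\xi_1\eta_1\notin E(F)$, so $h\leq 1$.

The edge $\eta_q\beta$ is missed. If $q\geq 3$, then so is $\eta_2\eta_3$. If $q=2$, then, since $F$ is triangle-free, the neighbor of $\eta_2$ on $J$ is neither $\xi_2$ nor $\sigma_3$, and so the edge of $J$ at $\eta_2$ is missed. In both cases $m\geq 2>h$, and the frame is strict, a contradiction.
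\end{proof}

\begin{subclaim}\label{ClZero}
The vertices $\sigma_2,\sigma_3$ can be chosen so that $h=0$.
\end{subclaim}

\begin{proof}
Suppose first that $p=1$. Then $\xi_1$ is exposed, and we let $\sigma_2$ be a neighbor of $\xi_1$ outside $C$. If $\eta_1$ is exposed, let $\sigma_3$ be a neighbor of $\eta_1$ outside $C$. Claim \ref{ClCross} then gives $\sigma_2\neq\sigma_3$ and $h=0$. If $\eta_1$ is not exposed, then its successor on $Q_3$ is not an attachment. Hence $q\geq 2$, and we let $\sigma_3=\eta_2$. An edge counted by $h$ would give a link $J$ from $\xi_1$ to $\eta_1$ or $\eta_2$. The former contradicts Claim \ref{ClCross}. In the latter case the cycle $\alpha\xi_1J\eta_2\cdots\eta_q\beta Q_1\alpha$ omits only $\eta_1$, contradicting $(*)$.

Now suppose that $p\geq 2$. By the choice of $\beta$, neither $\xi_2$ nor $\eta_2$ is an attachment. Let $\sigma_2=\xi_2$ and $\sigma_3=\eta_2$. Only $\xi_2\eta_2$, $\xi_1\eta_2$ and $\xi_2\eta_1$ can be counted by $h$.

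If $\xi_2\eta_2\in E(F)$, then $h=1$ because $F$ is triangle-free, and $q\geq p\geq 3$ by Claim \ref{ClParallel}. So $\xi_p\beta$ and $\eta_q\beta$ are missed and the frame is strict. Hence $\xi_2\eta_2\notin E(F)$.

If $\xi_1\eta_2\in E(F)$, then $q\geq 3$ by Claim \ref{ClCross}, and $\eta_q\beta$ is missed. If $q\geq 4$, then $\eta_3\eta_4$ is also missed. If $q=3$, then the cycle $\alpha\eta_1\eta_2\xi_1\cdots\xi_p\beta Q_1\alpha$ omits only $\eta_3$, so $\eta_3$ has a neighbor outside $C$. This neighbor is not in $K$, so the edge joining it to $\eta_3$ is missed. In either case we have found two missed edges with an end in the interior of $Q_3$ and no end in the interior of $Q_2$.

In the same way, if $\xi_2\eta_1\in E(F)$, then there are two missed edges with an end in the interior of $Q_2$ and no end in the interior of $Q_3$. Therefore $m\geq 2h$. As the frame is not strict, $h=0$.
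\end{proof}

The frame in Claim \ref{ClZero} is not strict, so $m=0$, $d_F(\alpha)=3$ and $\ell(\alpha)=\ell(\beta)=0$. If $q\geq 3$, then $\eta_q\beta$ is missed, so $p\leq q\leq 2$. It follows that $\alpha$ and $\beta$ are the only attachments. Since $\ell(\alpha)=\ell(\beta)$, all of the above also applies with $\alpha$ and $\beta$ interchanged. This gives $d_F(\beta)=3$ and, when $p=q=2$, that no link joins $\xi_1$ to $\eta_1$.

Together with Claims \ref{ClCross} and \ref{ClParallel}, this shows that no link joins the interior of $Q_2$ to the interior of $Q_3$. So these interiors lie in different components of $F-\{\alpha,\beta\}$, and $K$ is a third component. The frame is splitting.
\end{proof}

\subsection*{The net and its degree sum}

Fix a frame that is strict or splitting, and put
$$D_i=d_F(\rho_i)+d_F(\sigma_i)-2.$$
Note that $D_i\geq d_F(\rho_i)-1\geq 1$. As $F$ is triangle-free, the only neighbors of $\alpha$ in $X$ are $\rho_1,\rho_2,\rho_3$. The edges with no end in $X$ are therefore the other $d_F(\alpha)-3$ edges at $\alpha$, the edges of $I(\beta)$, and the missed edges. Exactly $3+h$ edges have both ends in $X$. Hence
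\begin{equation}\label{EqD}
D_1+D_2+D_3=n-3+h-m-\ell(\beta)-(d_F(\alpha)-3).
\end{equation}

Let $U_i\subseteq V(G)$ consist of the edges of $Q_i$, the edge $e_i$, and all pendant edges at internal vertices of $Q_i$. Let $Y=I(\alpha)\cup\{a_1,a_2,a_3\}$. The following is immediate from the definition of a frame.
\begin{itemize}
\item[$(\dagger)$] The sets $U_1,U_2,U_3,I(\alpha),I(\beta)$ are pairwise disjoint. Two vertices taken from different ones are dissociated, unless both lie in $Y$ or both lie in $I(\beta)\cup\{b_1,b_2,b_3\}$.
\end{itemize}
Let $a'_i$ be the successor of $a_i$ on $\varPi[a_ie_i]$. Then $a'_i\in\{e_i\}\cup I(\rho_i)$, so $a'_i\in U_i\setminus\{a_i,b_i\}$ and $d(a'_i)\leq D_i$. Put $Y'=Y\cup\{a'_1,a'_2,a'_3\}$.

\begin{claim}\label{ClLight}
If $y,y'\in Y'$ are nonadjacent in $G$, then $d(y)+d(y')<n$.
\end{claim}

\begin{proof}
If one of them is some $a'_i$, then they are dissociated by $(\dagger)$, and Lemma \ref{LePair} applies. So let $y=\alpha\omega$ and $y'=\alpha\omega'$ be in $Y$, and note that $\omega,\omega'\neq\beta$. As $\omega\omega'\notin E(F)$, every common neighbor of $y$ and $y'$ is an edge of $F$ at $\alpha$.

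We assign to these common neighbors distinct edges of $F$ with no end in $\{\alpha,\omega,\omega'\}$. To those in $I(\alpha)$ we assign distinct edges of $I(\beta)$, which is possible since $\ell(\alpha)\leq\ell(\beta)$. Any other common neighbor $\alpha\zeta$ lies on a cycle of $F$, and we assign to it the next edge $\zeta\zeta'$ of that cycle. Since $\zeta'$ is not adjacent to $\alpha$, the edge $\zeta\zeta'$ avoids $\{\alpha,\omega,\omega'\}$ and determines $\zeta$. It is not in $I(\beta)$, as it is not pendant.

Thus, among the other $n-2$ vertices of $G$, at least as many are adjacent to neither of $y,y'$ as to both. So $d(y)+d(y')\leq n-2$.
\end{proof}

\begin{claim}\label{ClClique}
No vertex of $G$ has three pairwise nonadjacent neighbors in $Y'$. If $v=\alpha\zeta$ is an edge of $F$ not in $Y$, then the neighbors of $v$ in $Y'$ are pairwise adjacent.
\end{claim}

\begin{proof}
The first statement follows from Claim \ref{ClLight}, because $G$ is claw-o-heavy. For the second, note that $\zeta\notin X$ and $d_F(\zeta)\geq 2$. So $v$ is dissociated from each $a'_i$, and by Lemma \ref{LePath} it has a neighbor $w$ in $G$ that has $\zeta$ as an end. Since $F$ is triangle-free, $w$ is dissociated from every vertex of $Y$. If $v$ had nonadjacent neighbors $y,y'\in Y$, then $\{v,y,y',w\}$ would induce a claw. By Claim \ref{ClLight} and Lemma \ref{LePair}, no two of its end-vertices have degree sum at least $n$, a contradiction.
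\end{proof}

The graph $G[Y']$ is connected by Lemma \ref{LePath} and claw-free by Claim \ref{ClClique}. By $(\dagger)$, the only neighbor of $a'_i$ in it is $a_i$. Apply Lemma \ref{LeNet} to $G[Y']$ with $w_i=a'_i$, obtaining a triangle $t_1t_2t_3$ and paths $L_1,L_2,L_3$. The path $L_i$ ends with $a_ia'_i$, and its other vertices lie in $I(\alpha)$. Let $z_i$ be the successor of $t_i$ on $L_i$. Then $\{t_1,t_2,t_3,z_1,z_2,z_3\}$ induces a net in $G$ with end-vertices $z_1,z_2,z_3$. We show that this net is as required.

\begin{claim}\label{ClSum}
If the frame is strict, then $d(z_1)+d(z_2)+d(z_3)\leq n-4$.
\end{claim}

\begin{proof}
Let $k$ be the number of indices $i$ with $t_i\in I(\alpha)$. If $k=0$, then $z_i=a'_i$ for all $i$, and the claim follows from (\ref{EqD}) and $d(a'_i)\leq D_i$. So assume that $k\geq 1$.

For $v\in V(G)$, let $\mu(v)$ be the number of neighbors of $v$ in $\{z_1,z_2,z_3\}$. Let $\nu_i$ be the number of neighbors of $z_i$ that do not have $\alpha$ as an end. Then
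$$\sum_{i=1}^3 d(z_i)=\sum_{i=1}^3\big(\nu_i+\mu(a_i)\big)+\sum_{v}\mu(v),$$
where the last sum is over the $d_F(\alpha)-3$ edges $v$ at $\alpha$ other than $a_1,a_2,a_3$.

We check that $\nu_i+\mu(a_i)\leq D_i$. Since $a_i$ lies on $L_i$, it is not adjacent to $z_j$ for $j\neq i$. If $z_i=a'_i$, then $\nu_i+\mu(a_i)\leq d(a'_i)$. If $z_i=a_i$, then $\mu(a_i)=0$ and $\nu_i\leq d_F(\rho_i)-1$. If $z_i\in I(\alpha)$, then $\nu_i=0$ and $\mu(a_i)\leq 1$. Each of these bounds is at most $D_i$.

In the last sum, Claim \ref{ClClique} gives $\mu(v)\leq 1$ for $v\notin I(\alpha)$ and $\mu(v)\leq 2$ for $v\in I(\alpha)$. Moreover, $\mu(t_i)=1$ for the $k$ vertices $t_i\in I(\alpha)$. So this sum is at most $d_F(\alpha)-3+\ell(\alpha)-k$. By (\ref{EqD}),
$$\sum_{i=1}^3 d(z_i)\leq n-3-(m-h)-(\ell(\beta)-\ell(\alpha))-k\leq n-4.\qedhere$$
\end{proof}

Suppose now that the frame is splitting. As $F$ is connected, $F-\{\alpha,\beta\}$ has exactly three components. Let $V_i$ be the set of edges of $F$ with an end in the component containing the interior of $Q_i$, and let $n_i=|V_i|$. These sets partition $V(G)$, and $V_i$ contains $a_i$, $b_i$ and $e_i$. The only associated pairs meeting two of the sets are the pairs $a_i,a_j$ and $b_i,b_j$. Hence $G$ is a spanning subgraph of $\varGamma(n_1,n_2,n_3)$. Since $I(\alpha)=\emptyset$, we have $z_i=a'_i\in V_i\setminus\{a_i,b_i\}$, and so $d(z_i)\leq n_i-1$. Thus $d(z_1)+d(z_2)+d(z_3)\leq n-3$, with equality only if $n_i=d(z_i)+1$ for all $i$. Together with Claim \ref{ClSum}, this proves (2) and (3).

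\subsection*{The graphs $P_6$ and $W$}

It remains to prove (1). The definition of a frame is symmetric in the three indices, so it is enough to consider $z_1$.

Applying Lemma \ref{LePath} to consecutive edges of $Q_2$, we see that $G[U_2]$ contains an $(a_2,b_2)$-path. Let $M$ be a shortest one. Let $f=e_3$ if $Q_3$ has length 2, and let $f$ be the edge preceding $b_3$ on $Q_3$ otherwise. The successor $b'_3$ of $b_3$ on $\varPi[b_3f]$ lies in $U_3\setminus\{a_3,b_3\}$. Let $P$ be the path from $t_2$ to $b_3$ that follows $L_2$ to $a_2$, then $M$ to $b_2$, and then $\varPi[b_2b_3]$.

\begin{claim}\label{ClP6}
The vertex $z_1$ is an end-vertex of an induced $P_6$.
\end{claim}

\begin{proof}
By $(\dagger)$ and Lemma \ref{LeNet}, the path $z_1t_1Pb'_3$ is induced in $G$. It contains the six distinct vertices $z_1,t_1,t_2,b_2,b_3,b'_3$. Take its first six vertices.
\end{proof}

\begin{claim}\label{ClW}
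The vertex $z_1$ is an end-vertex of an induced $W$.
\end{claim}

\begin{proof}
By $(\dagger)$ and Lemma \ref{LeNet}, no internal vertex of $P$ is adjacent to $z_1$, $t_1$ or $t_3$. If $P$ has at least four vertices, then its first three vertices together with $t_1,t_3,z_1$ induce a $W$ with end-vertex $z_1$. So we may assume that $P=t_2b_2b_3$, which means that $t_2=a_2$ and $a_2b_2,b_2b_3\in E(G)$. Interchanging the indices 2 and 3, we may also assume that $t_3=a_3$ and $a_3b_3\in E(G)$.

If $a'_2b_2\in E(G)$, then by $(\dagger)$ the triangle $a_2b_2a'_2$, the edge $b_2b_3$ and the path $a_2t_1z_1$ form an induced $W$ with end-vertex $z_1$. So we may assume that $a'_2b_2\notin E(G)$, and likewise that $a'_3b_3\notin E(G)$.

Now for $j=2,3$ the set $\{a_j,t_1,a'_j,b_j\}$ induces a claw with center $a_j$, and $t_1$ is dissociated from $a'_j$ and $b_j$. Since $G$ is claw-o-heavy, Lemma \ref{LePair} gives $d(a'_j)+d(b_j)\geq n$. On the other hand, $a'_2$ is dissociated from $b_3$, and $a'_3$ from $b_2$. By Lemma \ref{LePair} again,
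$$2n\leq\big(d(a'_2)+d(b_3)\big)+\big(d(a'_3)+d(b_2)\big)\leq 2n-2,$$
a contradiction.
\end{proof}

This finishes the proof of Theorem \ref{ThMain}. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{Be} P. Bedrossian, Forbidden subgraph and minimum degree conditions for hamiltonicity, Ph.D. Thesis, Memphis State University, 1991.

\bibitem{BM} J.A. Bondy and U.S.R. Murty, Graph Theory with Applications, Macmillan, London, 1976.

\bibitem{Br} H.J. Broersma, Problem posed at the Workshop Cycles and Colourings, Nov\'y Smokovec, 1993.

\bibitem{Bro} J. Brousek, Minimal 2-connected non-hamiltonian claw-free graphs, Discrete Math. 191 (1998) 57--64.

\bibitem{Ca} R. \v{C}ada, Degree conditions on induced claws, Discrete Math. 308 (2008) 5622--5631.

\bibitem{CLNZ} R. \v{C}ada, B. Li, B. Ning and S. Zhang, Induced subgraphs with large degrees at end-vertices for hamiltonicity of claw-free graphs, arXiv:1409.4585.

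\bibitem{CF} S. Chiba and J. Fujisawa, Induced nets and Hamiltonicity of claw-free graphs, Graphs Combin. 37 (2021); arXiv:1803.09416.

\bibitem{CFs} S. Chiba and J. Fujisawa, A supplement to ``Induced nets and Hamiltonicity of claw-free graphs'', arXiv:1803.08839.

\bibitem{FY} J. Fujisawa and T. Yamashita, Degree conditions on claws and modified claws for hamiltonicity of graphs, Discrete Math. 308 (2008) 1612--1619.

\bibitem{HN} F. Harary and C.St.J.A. Nash-Williams, On eulerian and hamiltonian graphs and line graphs, Canad. Math. Bull. 8 (1965) 701--709.

\bibitem{LNZ} B. Li, B. Ning and S. Zhang, Degree conditions restricted to induced paths for hamiltonicity of claw-heavy graphs, arXiv:1506.05540.

\bibitem{LRWZ} B. Li, Z. Ryj\'a\v{c}ek, Y. Wang and S. Zhang, Pairs of heavy subgraphs for Hamiltonicity of 2-connected graphs, arXiv:1109.4122.

\bibitem{MS} M.M. Matthews and D.P. Sumner, Longest paths and cycles in $K_{1,3}$-free graphs, J. Graph Theory 9 (1985) 269--277.

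\bibitem{NZL} B. Ning, S. Zhang and B. Li, Solution to a problem on hamiltonicity of graphs under Ore- and Fan-type heavy subgraph conditions, arXiv:1409.3325.

\bibitem{Ry} Z. Ryj\'a\v{c}ek, On a closure concept in claw-free graphs, J. Combin. Theory Ser. B 70 (1997) 217--224.

\bibitem{SBZL} W. Shang, H. Broersma, S. Zhang and B. Li, Closures and heavy pairs for hamiltonicity, arXiv:2409.13491.

\bibitem{Zh} C.-Q. Zhang, Hamilton cycles in claw-free graphs, J. Graph Theory 12 (1988) 209--216.

\end{thebibliography}

\end{document}
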